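\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbr}{{\mathbb R}}
\newcommand{\bbz}{{\mathbb Z}}
\newcommand{\vep}{\varepsilon}
\newcommand{\BX}{{\bf X}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Leb}{{\rm Leb}}
\newcommand{\dist}{{\rm dist}}

\begin{document}

\title[Supremum location under mixing]{Distribution of the supremum
location of mixing and finitely dependent stationary processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{stationary process, supremum location, finite dependence,
strong mixing, thin sets}

\begin{abstract}
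We determine the possible laws of the location of the supremum of a
stationary process over a fixed interval when the process is required
to be ergodic, mixing, strongly mixing or finitely dependent. In the
class studied by Samorodnitsky and Shen, every possible law except the
uniform one is attained by a finitely dependent process, while the
uniform law excludes even weak mixing. Without their assumptions the
answer depends on the type of mixing, through arithmetic properties of
the derivative of the density. We give necessary and sufficient
conditions in each case.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a stationary process $\BX=(X(t),\,t\in\bbr)$ with continuous
paths whose supremum over $[0,T]$ is almost surely attained only once.
The law of that point can be far from uniform; early examples are in
\cite{LLR}. \cite{SSa} showed that it has a density inside the interval
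and found constraints on this density. \cite{SS} then identified all
the densities that occur when local maxima appear at a finite rate.
Later work treats other random locations \citep{SSb}, periodic processes
\citep{SSW} and other symmetries \citep{LSS}.

The processes constructed by \cite{SS} are limits of randomly shifted
periodic functions, and no ergodic property is claimed for them. The
same paper shows that strong mixing, with a mild extra condition, makes
the location asymptotically uniform as $T\to\infty$. One might therefore
expect weak dependence to rule out the more irregular laws. To our
knowledge, the laws compatible with mixing on a fixed interval have not
been identified before.

We identify them here. In the class of \cite{SS} the only law that
mixing rules out is the uniform one: every other law, with its atoms at
the endpoints prescribed as well, comes from a finitely dependent process
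with smooth paths. Once the assumption on local maxima is dropped,
further obstructions appear, but only for atomless laws that meet the
total variation constraint with equality. For these the answer depends
on the sets of sums generated by the derivative of the density. Finite
dependence is impossible exactly when one of these sets has measure zero,
and strong mixing is impossible exactly when one of them is an N-set in
the sense of trigonometric series. We do not attempt to optimize the
range of dependence.

Section \ref{sec:prelim} contains definitions and quoted results. The
main theorem is stated and proved in Section \ref{sec:main}. In Section
\ref{sec:general} we also remove continuity of the paths and uniqueness
of the supremum. Section \ref{sec:critical} shows that the different
mixing conditions do lead to different families of laws.

\section{Preliminaries}\label{sec:prelim}

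All processes are stationary and have upper semi-continuous paths. The
$\sigma$-field of a set of times is generated by the suprema over the
compact intervals it contains, and stationarity refers to these random
variables. For continuous paths this is the usual convention. We write
$\tau_{\BX,I}$ for the leftmost maximizer of $\BX$ in a compact interval
$I$, and $F_{\BX,T}$ for the law of $\tau_{\BX,[0,T]}$. The process
\emph{attains} $F$ if $F_{\BX,T}=F$. The two assumptions of \cite{SS} are
as follows.

\medskip\noindent
{\bf Assumption} U$_T$: almost surely, $\BX$ has only one maximizer in
$[0,T]$.

\medskip\noindent
{\bf Assumption} L:
$P(\BX\text{ has a local maximum in }(0,\vep))=O(\vep)$ as
$\vep\downarrow0$.

\medskip
The result we strengthen is Theorem 3.1 of that paper.

\begin{theorem}[Samorodnitsky and Shen]\label{t:SS}
A c\`adl\`ag function $f$ is the density on $(0,T)$ of $F_{\BX,T}$ for
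some sample continuous process satisfying Assumptions U$_T$ and L if and
only if $\inf f>0$, $f$ has bounded variation with
\begin{equation}\label{e:TV}
TV_{(0,T)}(f)\le f(0+)+f(T-),
\end{equation}
and either $f\equiv1/T$ or $\int_0^Tf<1$.
\end{theorem}

Consider the $\sigma$-fields of $(-\infty,0]$ and $[t,\infty)$. Let
$\alpha(t)$ be the supremum of $|P(A\cap B)-P(A)P(B)|$ over $A$ in the
first and $B$ in the second, let $\rho(t)$ be their maximal correlation,
and let $\beta(t)\in[0,1]$ be the total variation distance between their
joint law and the product law. The process is \emph{strongly mixing},
\emph{$\rho$-mixing} or \emph{absolutely regular} if $\alpha$, $\rho$ or
$\beta$, respectively, tends to $0$. It is \emph{finitely dependent} if
the two $\sigma$-fields are independent for some $t$. Finite dependence
implies $\rho$-mixing and absolute regularity, and each of these implies
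strong mixing; see \cite{Bradley}. Strong mixing implies \emph{mixing}
in the sense of ergodic theory. This in turn implies \emph{weak mixing},
the absence of nonconstant eigenfunctions of the shift.

We will need Theorem 1 of \cite{HL}.

\begin{theorem}[Holroyd and Liggett]\label{t:HL}
There is a stationary sequence $(C_i,\,i\in\bbz)$ with values in
$\{1,2,3,4\}$ and $C_i\neq C_{i+1}$ a.s.\ that is $1$-dependent: the
sequences $(C_i,\,i<0)$ and $(C_i,\,i>0)$ are independent.
\end{theorem}

The laws we meet have the form
\begin{equation}\label{e:F}
F=a\delta_0+b\delta_T+f(t)\,dt .
\end{equation}
Suppose that $f=g+h$ on $(0,T)$, where $g\ge0$ is nonincreasing and
$h\geq0$ is nondecreasing. We always take right continuous versions. Let
$df=\mu_+-\mu_-$ be the Jordan decomposition. By its minimality,
$g(t)\geq\mu_-((t,T))$ and $h(t)\geq\mu_+((0,t])$. Hence
\begin{equation}\label{e:c}
f(t)=c+\mu_-((t,T))+\mu_+((0,t]),\qquad 0<t<T,
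\end{equation}
for a constant $c\ge0$, and if $c=0$ then $g$ and $h$ are unique. For
bounded $f$, the difference of the two sides of \eqref{e:TV} is $2c$. We
call $F$ \emph{critical} if $a=b=c=0$. Let $\tilde\mu_+$ be the image of
$\mu_+$ under $t\mapsto T-t$, and put
$$
\nu_F=\mu_-+\tilde\mu_+ .
$$

As in the theory of trigonometric series, but allowing real frequencies,
we call $B\subset\bbr$ an \emph{N-set} if there are $\gamma_j\geq0$ and
$\theta_j$ with $\sum\gamma_j=\infty$, $\inf\theta_j>0$ and
$$
\sum_j\gamma_j(1-\cos\theta_jx)<\infty\quad\text{for all }x\in B.
$$
If a random variable $S$ lies in $B$ a.s., then dividing the $n$th partial
sum by $\sum_{j\le n}\gamma_j$ and using bounded convergence gives
\begin{equation}\label{e:Nset}
\inf_jE(1-\cos\theta_jS)=0 .
\end{equation}
A characteristic function that vanishes at infinity has modulus bounded
away from $1$ outside any neighborhood of $0$. So no N-set carries a law
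with such a characteristic function, and in particular N-sets are
Lebesgue null.

Let $\nu$ be a measure on $(0,T]$ with $\int v\,\nu(dv)<\infty$. For a
Borel function $\varphi:(0,T]\to[0,\infty]$ let
$$
\Sigma(\varphi)=\Bigl\{\sum_iv_i:\ \sum_iv_i<\infty,\
\sum_i\varphi(v_i)<\infty\Bigr\},
$$
where $(v_i)$ runs over finite and infinite sequences in $(0,T]$,
repetitions allowed. We say that $\nu$ is
\begin{itemize}
\item \emph{lattice} if it is carried by $\delta\bbz$ for some $\delta>0$;
\item \emph{N-thin} if $\Sigma(\varphi)$ is an N-set for some $\varphi$
with $\int\varphi\,d\nu<\infty$;
\item \emph{thin} if $\Sigma(\varphi)$ is Lebesgue null for some
$\varphi$ with $\int\varphi\,d\nu<\infty$.
\end{itemize}
Each property implies the next. A thin measure is singular, because it is
carried by $\{\varphi<\infty\}\subset\Sigma(\varphi)$.

\section{Processes satisfying Assumption U$_T$}\label{sec:main}

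This section is devoted to our main theorem. Assumption L is not imposed.

\begin{theorem}\label{t:main}
Consider the class of sample continuous stationary processes satisfying
Assumption U$_T$. A probability law $F$ on $[0,T]$ is attained in this
class if and only if it is uniform, or it has the form \eqref{e:F} where

\smallskip
(a) $f$ is the sum of a nonnegative nonincreasing function and a
nonnegative nondecreasing function;

(b) $\inf_{0<t<T}f(t)>0$;

(c) $a>0$ or $f(0+)=\infty$, and also $b>0$ or $f(T-)=\infty$.

\smallskip\noindent
The uniform law is attained by an ergodic process of the class, but by no
weakly mixing one. If $F$ satisfies (a)--(c), then the following hold
within the class.

\smallskip
(i) $F$ is attained by a mixing process.

(ii) $F$ is attained by a $\rho$-mixing process, unless $F$ is critical
and $\nu_F$ is N-thin. In that case no strongly mixing process attains $F$.

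(iii) $F$ is attained by a finitely dependent process, unless $F$ is
critical and $\nu_F$ is thin. In that case no absolutely regular process
attains $F$.
\end{theorem}

Part (iii) also settles $\phi$-mixing and $\psi$-mixing, which lie between
finite dependence and absolute regularity. The necessity of (b), and of
(a) in the form of total variation bounds, is due to \cite{SSa}. Under
Assumption L the density is bounded, so by (c) a nonuniform law has both
atoms. The converse half of Theorem \ref{t:SS} then takes the following
form.

\begin{corollary}\label{c:L}
Let $f\not\equiv1/T$ satisfy the conditions of Theorem \ref{t:SS}, and let
$a,b>0$ satisfy $a+b+\int_0^Tf=1$. Then the law \eqref{e:F} is attained by
a finitely dependent stationary process with $C^\infty$ paths satisfying
Assumptions U$_T$ and L.
\end{corollary}

All the conditions are unaffected by a change of time scale, so in the
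proofs we take $T=1$. We begin by writing $F$ as a mixture of uniform laws.
Let $\Gamma=[0,1]\times\{-,+\}$. Let $u_{(v,-)}$ and $u_{(v,+)}$ be the
uniform laws on $[0,v]$ and $[1-v,1]$, which are point masses if $v=0$.
For a finite measure $\kappa$ on $\Gamma$ put
$\Psi\kappa=\int u_e\,\kappa(de)$, and define on $(0,1]$
$$
\lambda_\pm(dv)=v^{-1}\kappa(dv\times\{\pm\}),\qquad
\nu=\lambda_-+\lambda_+ .
$$
Then $\Psi\kappa$ has the form \eqref{e:F} with
$$
a=\kappa(\{(0,-)\}),\quad b=\kappa(\{(0,+)\}),\quad
f(t)=\lambda_-((t,1])+\lambda_+([1-t,1]).
$$
We say that $\kappa$ \emph{represents} $\Psi\kappa$. We call $\kappa$
lattice, N-thin or thin if $a=b=0$ and $\nu$ has that property, and
\emph{one-sided} if it is carried by $[0,1]\times\{-\}$.

A law with a representation satisfies (a). Conversely, by \eqref{e:c}, a law
satisfying (a) has the \emph{standard representation}
$$
\lambda_-=\mu_-+c\,\Leb,\qquad\lambda_+=\tilde\mu_++c\,\Leb .
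$$
If $F$ is critical, this is its only representation, and $\nu=\nu_F$. If
$F$ is not critical, its standard representation is not thin.

The theorem will follow from two propositions. Write
$M(s)=\sup_{s\le t\le s+1}X(t)$.

\begin{proposition}\label{p:nec}
For every stationary process $\BX$, the law $F_{\BX,1}$ has a
representation $\kappa_\BX$ with the following properties.

(1) If $\kappa_\BX$ is lattice, $\BX$ is not weakly mixing. If it is N-thin,
$\BX$ is not strongly mixing. If it is thin, $\BX$ is not absolutely regular.

(2) If $M$ is a.s.\ a constant function, then $\kappa_\BX$ is one-sided. If,
in addition, Assumption U$_1$ holds, then $\kappa_\BX=\delta_{(1,-)}$.

(3) If $M$ is nonconstant with positive probability, then $F_{\BX,1}$
satisfies (b). If, in addition, $\BX$ is sample continuous, then (c) holds.
\end{proposition}

\begin{proposition}\label{p:suff}
Let $\kappa$ be a probability measure on $\Gamma$ that is either one-sided
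or satisfies
\begin{equation}\label{e:valley}
\lambda_-((t_0,1])>0\ \text{ and }\ \lambda_+((1-t_0,1])>0
\quad\text{for some }t_0\in(0,1).
\end{equation}
Then $\Psi\kappa$ is attained by an ergodic process. The process can be
chosen mixing if $\kappa$ is not lattice, $\rho$-mixing if $\kappa$ is not
N-thin, and finitely dependent if $\kappa$ is not thin. In the one-sided
case it is sample continuous. Under \eqref{e:valley} it satisfies Assumption
U$_1$, and it is sample continuous if $\Psi\kappa$ satisfies (c).
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:nec}, a process of the class either has a law
satisfying (a)--(c), or has $\kappa_\BX=\delta_{(1,-)}$. In the second case
the law is uniform and the process is not weakly mixing. The uniform law
violates (c), so it arises only in this way. It is attained by the ergodic
process $\cos2\pi(t+U)$, with $U$ uniform on $[0,1]$. The negative
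statements in (ii) and (iii) follow from part (1) of the proposition,
since a critical law has only one representation.

The rest follows from Proposition \ref{p:suff} once we check that, under
(a) and (b), the standard representation satisfies \eqref{e:valley}. This is
clear if $c>0$. If $c=0$ and \eqref{e:valley} fails, there is $t_1\in[0,1]$
such that $\mu_-$ is carried by $(0,t_1]$ and $\mu_+$ by $[t_1,1)$. By
\eqref{e:c}, $f(0+)=0$ if $t_1=0$, and $f(1-)=0$ if $t_1=1$. Otherwise
$f(t_1-)=\mu_-(\{t_1\})$ and $f(t_1)=\mu_+(\{t_1\})$, and one of these
vanishes because $\mu_-\perp\mu_+$. Each case contradicts (b).
\end{proof}

Both propositions use the following objects. A \emph{configuration} is a
finite measure on $\Gamma$ of the form
$$
\xi=d_-\delta_{(0,-)}+d_+\delta_{(0,+)}+\sum_iv_i\delta_{(v_i,\epsilon_i)},
$$
with $d_\pm\ge0$ and at most countably many \emph{pieces}
$(v_i,\epsilon_i)$, $v_i>0$. Its total mass $|\xi|$ is its \emph{length}.
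We write $\langle\xi,w\rangle=\int w\,d\xi$. A sum of two configurations is
a configuration. A finite measure $\xi$ is a configuration exactly when
$v^{-1}\xi$ is integer valued on $\{v>0\}$, and this property survives weak
limits. So, for each $R$, the configurations of length at most $R$ form a
weakly compact set. A random configuration is \emph{bounded} if its length
is a bounded random variable.

\begin{proof}[Proof of Proposition \ref{p:nec}]
We follow the maximizer in a sliding window, as \cite{PT} do for L\'evy
processes. The balance of jumps that produces $\kappa_\BX$ is a version of
the conservation law of \cite{LSS}.

Let $\sigma(s)=\tau_{\BX,[s,s+1]}$ and $Y(s)=\sigma(s)-s$. The process $Y$
is stationary with marginal law $F=F_{\BX,1}$. If $s<s'$ and both
$\sigma(s)$ and $\sigma(s')$ lie in $[s',s+1]$, then each is the leftmost
maximizer in that interval. Thus $\sigma(s)\ne\sigma(s')$ forces
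$\sigma(s)<s'$ or $\sigma(s')>s+1$. It follows that $\sigma$ is
nondecreasing, and that
\begin{equation}\label{e:locconst}
\sigma\text{ is constant near every $s$ with $Y(s-)>0$ and $Y(s+)<1$.}
\end{equation}
Give a jump of $\sigma$ at $s$ the sign $-$ if $Y(s-)=0$. Otherwise give it
the sign $+$; in that case $Y(s+)=1$. By \eqref{e:locconst}, the continuous
part of the measure $d\sigma$ is carried by $\{Y=0\}\cup\{Y=1\}$.

Let $\xi_t$ be the configuration whose pieces are the sizes and signs of the
jumps in $(0,t]$, and whose $d_-$ and $d_+$ are the masses that the continuous
part gives to $\{Y=0\}\cap(0,t]$ and $\{Y=1\}\cap(0,t]$. By stationarity there
is a.s.\ no jump at a fixed time, so
\begin{equation}\label{e:length}
|\xi_t|=t+Y(t)-Y(0)\quad\text{a.s.}
\end{equation}
Also by stationarity, $E\xi_t=t\kappa_\BX$ for a probability measure
$\kappa_\BX$. For $\Phi\in C^1[0,1]$, the chain rule for functions of bounded
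variation gives
$$
\Phi(Y(1))-\Phi(Y(0))=-\int_0^1\Phi'(Y(s))\,ds+\int\Phi'\,d(\Psi\xi_1)
\quad\text{a.s.}
$$
Taking expectations, we obtain $F=\Psi\kappa_\BX$.

(1) If $\kappa_\BX$ is lattice, $\sigma$ moves only by jumps in $\delta\bbz$.
Then $e^{2\pi iY(t)/\delta}=e^{-2\pi it/\delta}e^{2\pi iY(0)/\delta}$, and we
have a nonconstant eigenfunction.

In the other two cases $a=b=0$, so $F$ is absolutely continuous and $\xi_t$
consists of pieces only. Take $\varphi$ from the relevant definition. The sum
of $\varphi(v_i)$ over the pieces of $\xi_t$ has mean
$t\int\varphi\,d\nu<\infty$, so $|\xi_t|\in\Sigma(\varphi)$ a.s. If this set is
null, \eqref{e:length} shows that the law of $(Y(0),Y(t))$ is singular with
respect to $F\otimes F$. Hence $\beta(t-1)=1$ for all $t>1$. If it is an
N-set, then \eqref{e:Nset} and the covariance inequality for bounded complex
variables give
$$
1=\sup_j\bigl|Ee^{i\theta_j(Y(t)-Y(0))}\bigr|
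\le\sup_j|\hat F(\theta_j)|^2+16\,\alpha(t-1).
$$
Since $\sup_j|\hat F(\theta_j)|<1$, the coefficient $\alpha$ does not tend to $0$.

(2) Here $Z=\{t:X(t)=M(0)\}$ is closed, and $\sigma(s)$ is its first point in
$[s,\infty)$. So $\sigma$ is locally constant off $Z$, while $Y(s-)=Y(s)=0$ on
$Z$. Hence $\kappa_\BX$ is one-sided. Every closed unit interval meets $Z$.
Under Assumption U$_1$, a.s.\ no such interval with rational endpoints meets it
twice. Then $Z$ is a translate of $\bbz$, and $\kappa_\BX=\delta_{(1,-)}$.

(3) The function $M$ is upper semi-continuous. If it is not constant, then
$M(s)<r<M(s_0)$ for some rationals $s,r$ and some $s_0$. By Poincar\'e
recurrence, a.s.\ on this event there are $s_1<s_0<s_2$ with
$M(s_1),M(s_2)<r$. The point $p=\tau_{\BX,[s_1,s_2+1]}$ then lies in
$(s_1+1,s_2)$, so $\sigma\equiv p$ on $(p-1,p)$. The points $p$ with this last
property therefore form a stationary point process of some intensity
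$\gamma>0$. The intervals $(p-1,p)$ are disjoint, and on each of them $Y$ runs
through $(0,1)$ at unit speed. Hence $F\geq\gamma\,\Leb$, which gives (b).

Now let $\BX$ be continuous, and suppose that $a=0$ and $f(0+)<\infty$. The
jumps of sign $-$ have intensity $\lambda_-((0,1])\le f(0+)$, so they are
locally finite. The set $Z=\{s:Y(s-)=0\}$ is closed, and it is a.s.\ null
because $a=0$. Let $(p,q)$ be a component of its complement with $q-p<1$. For
$s\in(p,q)$ we have $\sigma(s+)\le\sigma(q-)=q<s+1$. By \eqref{e:locconst},
$\sigma\equiv q$ on $(p,q)$, so there is a jump of sign $-$ at $p$. Thus a
bounded interval meets only finitely many components, and the null set $Z$ is
locally finite.

If $s\notin Z$ and $s'<s''$ are close to $s$, then $\sigma(s')\in[s'',s''+1]$,
and so $M(s')\le M(s'')$. As $M$ is continuous, it is nondecreasing on $\bbr$.
By stationarity it is a.s.\ constant, a contradiction.

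If $b=0$ and $f(1-)<\infty$, use $Z=\{s:Y(s+)=1\}$ instead. On a component
$(p,q)$ with $q-p<1$ we have $\sigma\equiv p+1$, followed by a jump of sign
$+$ at $q$. So $Z$ is again locally finite, and now $M$ is nonincreasing. This
is the same contradiction.
\end{proof}

The proof of Proposition \ref{p:suff} needs four lemmas. The first two turn
the arithmetic hypotheses into random configurations by duality. (For duality
arguments of this type about N-sets, see \cite{HMP}.) They share one
observation. If $w:\Gamma\to[0,\infty]$ is $\kappa$-integrable, then
$\varphi_w(v)=v\min(w(v,-),w(v,+))$ is $\nu$-integrable, and choosing the
better sign for each piece shows that
\begin{equation}\label{e:cost}
\Sigma(\varphi_w)\subset\{|\xi|:\ \langle\xi,w\rangle<\infty\}.
\end{equation}

The first lemma is the key to finite dependence. It allows us to prescribe
the length and the mean of a configuration simultaneously and exactly.

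\begin{lemma}\label{l:exact}
Let the probability measure $\kappa$ not be thin. There is $s_0$ such that,
for every probability measure $\kappa'\geq\kappa/2$ on $\Gamma$ and every
bounded random variable $S\geq s_0$, some random configuration $\xi$ has
$|\xi|\stackrel{d}{=}S$ and $E\xi=(ES)\kappa'$.
\end{lemma}

\begin{proof}
It is enough to treat constant $S$. Mixtures then give finitely valued $S$,
and weak compactness gives the general case. Suppose that no $s_0$ works.
Then there are $s_n\ge4^n$ and probability measures $\kappa_n\ge\kappa/2$ such
that $s_n\kappa_n$ is not the mean of a random configuration of length $s_n$.

These means form a weakly compact convex set, so a continuous function $g_n$
on $\Gamma$ strictly separates $s_n\kappa_n$ from it. All the measures
involved have mass $s_n$. After adding a constant to $g_n$ and rescaling, we
may therefore assume that
\begin{equation}\label{e:sep}
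\langle\kappa_n,g_n\rangle>0,\qquad\langle\kappa_n,|g_n|\rangle=1,\qquad
\langle\xi,g_n\rangle\le0\ \text{ whenever }|\xi|=s_n .
\end{equation}
The positive part of $g_n$ has $\kappa_n$-integral above $1/2$, so
$g_n(e_n)>1/2$ for some $e_n\in\Gamma$.

The function $w=\sum2^{-n}|g_n|$ is lower semi-continuous, and
$\langle\kappa,w\rangle\le2$. The sets
$B_j=\{|\xi|:|\xi|\le j,\ \langle\xi,w\rangle\le j\}$ are compact, and their
union is not null. Indeed, if $a=b=0$ this follows from \eqref{e:cost}.
Otherwise $w$ is finite at $(0,-)$ or at $(0,+)$, and the union is
$[0,\infty)$. By the Steinhaus theorem some $B_j+B_j$ contains an interval.
Adding enough copies, we find $r_0\ge0$ and $K<\infty$ such that every number
in $[r_0,r_0+1]$ is the length of a configuration $\eta$ with
$\langle\eta,w\rangle\le K$.

For large $n$ choose $x_n\in[s_n-r_0-1,s_n-r_0]$ such that $x_n\delta_{e_n}$
is a configuration. This is possible since the first coordinate of $e_n$ is at
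most $1$. Choose $\eta_n$ as above with length $s_n-x_n$. Then
$\xi=x_n\delta_{e_n}+\eta_n$ has length $s_n$, and
$$
\langle\xi,g_n\rangle\geq\tfrac12(4^n-r_0-1)-2^nK>0
$$
for large $n$. This contradicts \eqref{e:sep}.
\end{proof}

\begin{lemma}\label{l:cramer}
If $\nu$ is not N-thin, there is a bounded random configuration $\eta$ with
$E\eta\le\kappa$ and $\inf_{\theta\geq1}E(1-\cos\theta|\eta|)>0$.
\end{lemma}

\begin{proof}
Suppose not, and fix $n$. Let $Q$ range over the laws on configurations of
length at most $n$. Let $h$ range over the finite convex combinations of the
functions $1-\cos\theta x$, $\theta\ge1$, and $w$ over the nonnegative
continuous functions on $\Gamma$. The expression
$$
\int\bigl(h(|\xi|)-\langle\xi,w\rangle\bigr)Q(d\xi)+\langle\kappa,w\rangle
$$
is affine in $(h,w)$, and is affine and continuous on the compact convex set
of laws $Q$. For each $Q$ its infimum over $(h,w)$ is at most $0$. If the mean
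of $Q$ is dominated by $\kappa$, this follows from our supposition with $w=0$.
Otherwise the infimum is $-\infty$. By the minimax theorem \citep{Fan}, there
are $h_n,w_n$ with
$$
h_n(|\xi|)+\langle\kappa,w_n\rangle\le\langle\xi,w_n\rangle+2^{-n}
\quad\text{whenever }|\xi|\le n .
$$
Taking $\xi=0$ shows that $w=\sum w_n$ is $\kappa$-integrable. Summing over
$n\geq|\xi|$ shows that $\sum h_n(|\xi|)<\infty$ whenever
$\langle\xi,w\rangle<\infty$. The coefficients of each $h_n$ add up to $1$, so
by \eqref{e:cost} the set $\Sigma(\varphi_w)$ is an N-set. This is a
contradiction.
\end{proof}

Our processes will be concatenations of finite pieces of path, called
\emph{cycles}. The other two lemmas are tools for joining cycles together.

\begin{lemma}\label{l:regen}
Let $\BX$ be the stationary version of a concatenation of i.i.d.\ cycles whose
lengths have a law $G$ on $(0,R]$. If $|\hat G(\theta)|<1$ for all
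$\theta\ne0$, then $\BX$ is mixing. If $\sup_{\theta\geq1}|\hat G(\theta)|<1$,
then $\BX$ is $\rho$-mixing.
\end{lemma}

\begin{proof}
Let $m$ be the mean of $G$ and $\bar G$ its tail. The distances $N_+$ and $N_-$
from $0$ to the next and the previous endpoint of a cycle both have density
$\bar G/m$. Let $\chi$ and $\psi$ be real functions of the path on
$(-\infty,0]$ and on $[0,\infty)$, with second moments at most $1$. On $[0,R]$ set
$$
p(x)=E(\chi\mid N_+=x)\,\bar G(x)/m,\qquad q(y)=E(\psi\mid N_-=y)\,\bar G(y),
$$
and let $p=q=0$ elsewhere. Then $\|p\|_1\|q\|_1\le m$ and
$\|p\|_2\|q\|_2\le1$. So $z=p*q$ is continuous, $|z|\le1$, $z$ vanishes off
$[0,2R]$, and $\int z=m\,E\chi\,E\psi$.

Let $\psi_t$ be $\psi$ evaluated on the path from time $t$ on, and let
$\mathcal U=\sum_{n\ge0}G^{*n}$. Decomposing according to the first endpoint
after $0$ and the last one before $t$ gives
$$
E(\chi\psi_t)=z*\mathcal U(t),\qquad t>R .
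$$
By Blackwell's theorem \citep[Chapter XI]{Feller}, the measures
$\mathcal U(t-\cdot)$ converge vaguely to $\Leb/m$. So
$E(\chi\psi_t)\to E\chi\,E\psi$. Functions of bounded stretches of the path are
dense in $L^2$, and mixing follows.

The second hypothesis implies the first, since $|\hat G(\theta)|=1$ forces
$|\hat G(n\theta)|=1$ for all $n$. We must show that it makes the convergence
uniform in $\chi,\psi$. Let $k=\frac12\one_{[-1,1]}$. The functions $z*k$ are
$1$-Lipschitz, vanish off $[-1,2R+1]$, and have the same integral as $z$. Vague
convergence is uniform on such a relatively compact family, so only $u=z-z*k$
remains.

We have $u*G^{*n}(t)=0$ for $n<n_t:=\lceil(t-2R-1)/R\rceil$. By Fourier inversion,
$$
|u*\mathcal U(t)|\le\frac1{2\pi}\int|\hat p\,\hat q|\,
\frac{1-\hat k}{1-|\hat G|}\,|\hat G|^{n_t}\,d\theta .
$$
The ratio in the integrand is bounded by a constant $C$, because
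$0\le1-\hat k(\theta)\le\min(2,\theta^2/6)$, while $1-|\hat G(\theta)|$ is of
exact order $\theta^2$ near $0$ and is bounded below elsewhere. Split the
integral at $|\theta|=\vep$ and use Plancherel's identity on the outer part.
This gives
$$
|u*\mathcal U(t)|\le C\Bigl(\vep m+\sup_{|\theta|\ge\vep}|\hat G(\theta)|^{n_t}\Bigr).
$$
Let $t\to\infty$ and then $\vep\to0$.
\end{proof}

Call a point process \emph{$r$-dependent} if its restrictions to $(-\infty,t)$
and $(t+r,\infty)$ are independent for every $t$. Suppose that such a process
$\Pi$ has all gaps at most $h$. Mark its consecutive points by the terms of an
independent stationary $1$-dependent sequence. Then
\begin{equation}\label{e:mark}
\text{the marked process is $(r+2h)$-dependent.}
\end{equation}
Indeed, some point lies between $t$ and $t+r+2h$. So, given $\Pi$, the marks read
leftwards from $t$ and the marks read rightwards from $t+r+2h$ are independent,
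with laws that do not depend on $\Pi$. By stationarity of the marks, any shift
that preserves the law of $\Pi$ also preserves the law of the marked process. We
use this to transfer Theorem \ref{t:HL} to continuous time.

\begin{lemma}\label{l:marker}
There is a stationary finitely dependent point process on $\bbr$ with all gaps in
$[1,2]$.
\end{lemma}

\begin{proof}
Let $\Pi$ be $r$-dependent with gaps in $[\delta,2\delta]$. Mark it by an
independent copy of the sequence in Theorem \ref{t:HL}, and keep the points whose
mark exceeds both neighboring marks. Consecutive kept points are between $2$ and
$6$ steps apart, so their distance $y$ lies in $[2\delta,12\delta]$. Cut each such
gap into $\lfloor y/(2\delta)\rfloor$ equal parts. The new process has gaps in
$[2\delta,4\delta]$. On any set it is determined by the marked process within
distance $14\delta$ of that set, so by \eqref{e:mark} it is
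$(r+32\delta)$-dependent.

Start from the deterministic set $2^{-n}\bbz$ and apply this step $n$ times. The
result is $32$-dependent, has gaps in $[1,2]$, and has a law invariant under
$2^{-n}\bbz$. The sets with gaps in $[1,2]$ form a vaguely compact space, so there
is a subsequential weak limit. It is invariant under all dyadic shifts, hence under
all shifts. It is $32$-dependent, as one sees by testing with continuous functions
compactly supported in the two open half-lines.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:suff}]
{\bf Step 1.} \ We turn a configuration $\xi$ into a cycle of length $\ell=|\xi|$.
Under \eqref{e:valley} the cycle consists of a descent, a low central peak and an
ascent. This shape is that of the ``components'' in \cite{SS}. To accommodate
infinitely many pieces we order them by uniform labels, as in \cite{Kallenberg}.

Given $d_-\geq0$ and pieces $(v_i,-)$, take i.i.d.\ uniform $U_i\in(0,1)$ and set
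$$
J(z)=d_-z+\sum_iv_i\one(U_i\le z),\quad0\le z\le1,\qquad A=J(1).
$$
Let $D\subset[0,A]$ be the closure of the range of $J$, and let
$$
H(t)=1-\inf\{z\in[0,1]:J(z)\geq t\},\qquad0\le t\le A .
$$
The set $D$ contains $0$ and $A$ and has measure $d_-$. Its gaps are the intervals
$(J(U_i-),J(U_i))$, of lengths $v_i$. So if $q(s)$ is the first point of $D$ in
$[s,A]$, the image of Lebesgue measure on $[0,A]$ under $s\mapsto q(s)-s$ is
\begin{equation}\label{e:occ}
d_-\delta_0+\sum_i\Leb|_{(0,v_i)}.
\end{equation}
The function $H$ is nonincreasing and left continuous, and $H(q(s))=H(s)$. It equals
$1$ exactly at $0$ and is positive on $[0,A)$. Each of its level sets is a point or
lies in the closure of a gap. If $d_->0$ or there are infinitely many pieces, then
$J$ is a.s.\ strictly increasing, so $H$ is continuous and $H(A)=0$.

If $\kappa$ is one-sided, apply this to all of $\xi$ and let the cycle be
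$x=-\dist(\cdot,D)$ on $[0,\ell]$. In a concatenation of such cycles the leftmost
maximizer in $[s,s+1]$ is $q(s)$, and \eqref{e:occ} equals $\Psi\xi$.

Under \eqref{e:valley}, $\xi$ will contain two distinguished pieces $(V,-)$ and
$(W,+)$ with $V+W>1$. Use the rest of the $-$ part to define $D$ and $H$ on $[0,A]$.
Use the rest of the $+$ part, with time running backwards from $\ell$, to define them
on $[A',\ell]$, where $A'=A+V+W$. Add the point $A+V$ to $D$, and set $H=0$ on
$(A,A')$. The cycle is
$$
x=H-\dist(\cdot,D).
$$
It is upper semi-continuous, equals $1$ at both ends and is less than $1$ in between.
We now locate the maximizer in $[s,s+1]$ for a concatenation of such cycles, using
only that $x=H$ on $D$ and $x<H$ off $D$.

\begin{itemize}
\item If $0\le s\le A$, the window ends before $A'$, so $H$ is nonincreasing on it and
$q(s)$ is a maximizer. It is the only one, unless $s$ is $A$ or the left end of a gap.
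\item If $A<s<A'-1$, the window lies in $(A,A')$ and the only maximizer is $A+V$. Its
position in the window runs through $(1-W,V)$.
\item If $A'-1\le s\le\ell-1$, the first case applies in reverse. Apart from countably
many $s$, the only maximizer is the last point of $D$ in the window.
\item If $\ell-1<s<\ell$, the only maximizer is $\ell$, as all cycles are longer than
$1$. Its position in the window runs through $(0,1)$.
\end{itemize}
Since
$\Leb|_{(1-W,V)}+\Leb|_{(0,1)}=\Leb|_{(0,V)}+\Leb|_{(1-W,1)}$,
the occupation measure of the position of the maximizer over $0\le s<\ell$ is again
$\Psi\xi$.

Suppose now that cycles are joined into a stationary process, and that the
configuration of the typical (Palm) cycle satisfies
\begin{equation}\label{e:mean}
E\xi=m\kappa\quad\text{for some }m>0.
\end{equation}
The Palm inversion formula gives $F_{\BX,1}=E\Psi\xi/E|\xi|=\Psi\kappa$. Under
\eqref{e:valley} it also gives Assumption U$_1$, since ties occur for only countably
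many $s$.

\medskip
{\bf Step 2.} \ We define a part $\zeta$ that will be included in every configuration.
Take $d_-=a$ and $d_+=b$, and let the pieces of the two signs form Poisson processes
with intensities $\lambda_\pm$. This configuration has mean $\kappa$. Condition it to
have length in $(0,R]$, with $R$ so large that the event has positive probability. Under
\eqref{e:valley}, add distinguished pieces $(V,-)$ and $(W,+)$ drawn from the normalized
restrictions of $\lambda_-$ to $(t_0,1]$ and of $\lambda_+$ to $(1-t_0,1]$.

The resulting $\zeta$ is bounded, has positive length, and satisfies
$E\zeta\le C\kappa$ for some finite $C$. If (c) holds, then for each sign either the atom
is positive or the intensity is infinite. So $\zeta$ has $d_\pm>0$ or infinitely many
pieces of that sign, and every cycle whose configuration contains $\zeta$ is continuous.

\medskip
{\bf Step 3.} \ Suppose that $\kappa$ is not thin. We fill the gaps of a finitely dependent
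set of markers, a device used in discrete time by \cite{HL} and \cite{CT}. Dilate the
process of Lemma \ref{l:marker} by a factor
$\Lambda\geq\max(2C,\,s_0+\sup|\zeta|)$, and call the result $\Pi$. Let $\ell$ have the
law of its typical gap and be independent of $\zeta$. With $m=E\ell\geq2C$, the
probability measure
$$
\kappa'=\frac{m\kappa-E\zeta}{m-E|\zeta|}
$$
satisfies $\kappa'\ge\kappa/2$. Apply Lemma \ref{l:exact} with $S=\ell-|\zeta|$. After
conditioning on the length, we can couple the resulting configuration $\xi'$ with
$(\ell,\zeta)$ so that $|\xi'|=\ell-|\zeta|$ a.s. Then $\xi=\zeta+\xi'$ has length $\ell$
and satisfies \eqref{e:mean}.

Given $\Pi$, fill its gaps independently, each with a cycle drawn from the conditional law
of the cycle of $\xi$ given its length. The typical cycle then has the required law. The
filling can be done by means of i.i.d.\ marks on $\Pi$. The path on any set is then
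determined by the marked process within distance $2\Lambda$ of that set. By \eqref{e:mark},
the process is finitely dependent.

\medskip
{\bf Step 4.} \ It remains to treat thin $\kappa$, so now $a=b=0$. We first note that every
finite measure $\pi$ on $\Gamma$ is the mean of a bounded random configuration. By taking
sums it suffices to treat $\pi(\Gamma)\le1$. For $e=(v,\pm)$ let $y(e)=v\lceil1/v\rceil$,
with $y(e)=1$ if $v=0$, so that $1\le y\le2$. Choose the configuration $y(e)\delta_e$ with
probability $\pi(de)/y(e)$, and choose $0$ with the remaining probability.

Let $\eta$ be any bounded random configuration with $E\eta\le\kappa$, and let $I$ be $0$ or
$1$ with equal probabilities. Let $\eta'$ be bounded with mean
$(C+1)\kappa-E\zeta-\frac12E\eta$. Take $\zeta,I,\eta,\eta'$ independent. Then
$\xi=\zeta+I\eta+\eta'$ satisfies \eqref{e:mean}, and the law $G$ of its length satisfies
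$$
|\hat G(\theta)|^2\le\tfrac14\bigl|1+Ee^{i\theta|\eta|}\bigr|^2
\le1-\tfrac12E(1-\cos\theta|\eta|).
$$
Let $\BX$ be the stationary concatenation of i.i.d.\ copies of the cycle of $\xi$. It is
ergodic, being a factor of a suspension flow over an i.i.d.\ sequence.

If $\nu$ is not lattice, let $\eta$ consist of a single piece with law $\kappa$. Then
$|\hat G(\theta)|<1$ for $\theta\ne0$, and $\BX$ is mixing by Lemma \ref{l:regen}. If $\nu$
is not N-thin, take $\eta$ from Lemma \ref{l:cramer}. Lemma \ref{l:regen} then shows that
$\BX$ is $\rho$-mixing.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:L}]
By \eqref{e:TV}, formula \eqref{e:c} holds with $c\geq0$. So (a)--(c) hold, $F$ is not
critical, and Step 3 applies to the standard representation. Here $\nu$ is finite, so the
typical cycle has a finite expected number of pieces. It also has $d_\pm>0$. Hence it is
piecewise linear and nowhere flat, with a finite expected number of segments. This gives
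Assumption L.

Fix a strictly increasing $C^\infty$ map of $[0,1]$ onto itself, all of whose derivatives
vanish at $0$ and $1$. Replace each segment by an affine copy of this map with the same
endpoints. The path becomes smooth, with the same local maxima. It remains strictly monotone
on the intervals of $D$, and inside each gap it stays below the common value at the two ends.
So the maximizers found in Step 1 do not change. The modification is made cycle by cycle, so
finite dependence is preserved.
\end{proof}

\section{General processes}\label{sec:general}

The two propositions require neither continuity nor Assumption U$_T$. They therefore also
classify the laws of the leftmost supremum location when one or both are dropped. One further
type of law appears:

\smallskip
(b$'$) \ $b=0$ and $f$ is nonincreasing.

\begin{theorem}\label{t:general}
(1) A law $F$ is attained by an upper semi-continuous stationary process if and only if it has
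the form \eqref{e:F} and satisfies (a) and one of (b), (b$'$). Every such law is attained by an
ergodic process. It is attained by a mixing process unless $F$ is critical and $\nu_F$ is
lattice, in which case no weakly mixing process attains it. Statements (ii) and (iii) of Theorem
\ref{t:main} hold in this class.

(2) For upper semi-continuous processes satisfying Assumption U$_T$, part (1) holds with the
alternative (b$'$) deleted.

(3) A law is attained by a sample continuous stationary process if and only if it satisfies
either (a)--(c) or (b$'$). In the first case (i)--(iii) of Theorem \ref{t:main} hold in this
class. In the second case the assertions of part (1) on ergodicity and mixing hold in this class,
with ``$F$ is critical'' replaced by ``$a=0$'' and $\nu_F$ replaced by $\mu_-+f(T-)\delta_T$.
\end{theorem}

\begin{proof}
A law has a one-sided representation exactly when it satisfies (b$'$). That representation is
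unique, with $\lambda_-=\mu_-+f(1-)\delta_1$. Hence Proposition \ref{p:nec} gives the necessary
conditions on $F$ in all three parts, and the obstructions for critical laws.

If (a) and (b) hold, we have seen that the standard representation satisfies \eqref{e:valley}. If
(b$'$) holds and (b) fails, then $f(1-)=0$ and the standard representation is one-sided.
Proposition \ref{p:suff} now proves (1), (2) and the first case of (3).

A law satisfying (b$'$) violates (c). So, by Proposition \ref{p:nec}, $\kappa_\BX$ is the
one-sided representation for every continuous process attaining it. Applying both propositions to
this representation proves the second case of (3).
\end{proof}

For bounded densities the measures in Theorem \ref{t:general} are finite, and the criteria simplify.

\begin{proposition}\label{p:finite}
A finite nonzero measure $\nu$ is N-thin if and only if
$$
\liminf_{\theta\to\infty}\int(1-\cos\theta v)\,\nu(dv)=0 .
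$$
It is thin if and only if it is carried by a Lebesgue null Borel set that is closed under addition.
\end{proposition}

\begin{proof}
If a Borel set $B$ is closed under addition and carries $\nu$, take $\varphi=1$ on $B$ and
$\varphi=\infty$ elsewhere. Then $\Sigma(\varphi)\subset B\cup\{0\}$. This proves sufficiency in the
second statement. For the first, choose $\theta_j\to\infty$ with
$\int(1-\cos\theta_jv)\,d\nu\le2^{-j}$, and let $B$ be the set where $\sum(1-\cos\theta_jx)<\infty$.
It carries $\nu$, and it is closed under addition because
$1-\cos(x+y)\le2(1-\cos x)+2(1-\cos y)$.

Conversely, if $\Sigma(\varphi)$ is null, choose a $\sigma$-compact subset of $\{\varphi<\infty\}$
that carries $\nu$, and take all finite sums of its elements. If $\Sigma(\varphi)$ is an N-set,
\eqref{e:Nset} shows that the integral tends to $0$ along a sequence of frequencies bounded away from
$0$. Either this sequence is unbounded, or the integral vanishes at some $\theta>0$ and hence at all
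its multiples.
\end{proof}

\section{Critical laws}\label{sec:critical}

We finish by showing that all three possibilities in Theorem \ref{t:main} occur among critical laws.
Let $T=1$, and let $\lambda$ be an infinite measure on $(0,1/3)$ with $\int v\,\lambda(dv)<\infty$. Let
$F$ have the probability density
$$
f(t)=C\Bigl(1+\one_{[1/3,2/3)}(t)+\lambda((t,1))+\lambda([1-t,1))\Bigr).
$$
Then $F$ satisfies (a)--(c) and is critical, with $\nu_F=2C(\lambda+\delta_{2/3})$.

\begin{example}
Let $\lambda=\sum_{n\ge2}\delta_{2^{-n}}$. Every $\nu_F$-integrable $\varphi$ has
$\sum_{n\geq2}\varphi(2^{-n})<\infty$, so binary expansions give $\Sigma(\varphi)\supset(0,1/2]$. Thus
$F$ is attained by a finitely dependent process.
\end{example}

\begin{example}
Let $\lambda=\sum_{n\geq2}\delta_{2^{-n^2}}$. Put $\varphi(2^{-n^2})=2^{-n}$, $\varphi(2/3)=1$, and
$\varphi=\infty$ elsewhere. Each $x\in\Sigma(\varphi)$ equals $2j/3+\sum N_n2^{-n^2}$ with integers $j$
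and $N_n=O(2^n)$. For $\theta_k=6\pi2^{k^2}$, the distance from $\theta_kx$ to $2\pi\bbz$ is $O(2^{-k})$.
Hence $\Sigma(\varphi)$ is an N-set. Thus $F$ is attained by a mixing process, but by no strongly mixing
one.
\end{example}

\begin{example}
\cite{Rudin} constructed a rationally independent compact set of reals carrying a probability measure
whose Fourier transform vanishes at infinity. The group generated by this set is $\sigma$-compact. It is
a proper subgroup, since it omits $x/2$ for each $x$ in the set, so it is null by the Steinhaus theorem.
After an affine change of variable we obtain such a measure $\lambda_0$ on a compact set
$K\subset(1/4,1/3)$, all of whose sumsets $K+\dots+K$ are null.

Let $\lambda=\lambda_0+\sum_{i\geq1}\delta_{v_i}$, with $v_i\in(0,1/4)$ chosen inductively as follows.
Given $v_1,\dots,v_n$, let $B_n$ be the set of sums of at most $n$ points of $K\cup\{2/3\}$ and, for each
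$i\le n$, at most $n2^i$ copies of $v_i$. This set is compact and null, so for some $\vep_n>0$ its
$\vep_n$-neighborhood has measure below $2^{-n}$. Require that $v_i\le4^{-i}\vep_n/n$ for all $i>n$. Then
$\sum_{i>n}n2^iv_i<\vep_n$.

Put $\varphi=1$ on $K\cup\{2/3\}$, $\varphi(v_i)=2^{-i}$, and $\varphi=\infty$ elsewhere. Each point of
$\Sigma(\varphi)$ lies within $\vep_n$ of $B_n$ for all large $n$, so $\nu_F$ is thin. It is not N-thin,
because no N-set carries $\lambda_0$. Thus $F$ is attained by a $\rho$-mixing process, but by no
absolutely regular one.
\end{example}

\end{document}
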